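\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\Pal}{\mathrm{Pal}}
\let\le\leqslant
\let\ge\geqslant

\title{Short proofs on small 5-chromatic tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A tournament is $k$-chromatic if $k$ is the least number of transitive sets needed to cover its vertices. Bellitto, Bousquet, Kabela and Pierron showed by long computations that the smallest $5$-chromatic tournament has $19$ vertices. We give a simpler proof of part of this theorem. From a published enumeration of tournaments on $12$ vertices, two short counts show that every tournament on $17$ vertices splits into transitive sets of sizes $5,4,4,4$. We also show that every non-prime tournament on $18$ vertices is $4$-colorable. We do not recover the full theorem, since prime tournaments on $18$ vertices are not covered.

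\textbf{MS Classification: 05C20}
\end{abstract}

\section{Introduction}

Following Neumann-Lara~\cite{NL82}, a \emph{$k$-coloring} of a tournament $T$ is a partition of its vertices into $k$ (possibly empty) transitive sets, that is, sets containing no directed triangle. The least such $k$ is the \emph{chromatic number} $\chi(T)$.

\begin{question}
What is the least order $n_k$ of a tournament with chromatic number $k$?
\end{question}

The first four values are $1,3,7,11$. Neumann-Lara conjectured that $n_5=17$~\cite{NL94} and constructed an example on $19$ vertices~\cite{NL00}. Bellitto, Bousquet, Kabela and Pierron~\cite{BBKP} proved that $n_5=19$. They exclude order $17$ by a computer search on $12$ vertices followed by a case analysis. They exclude order $18$ by two further searches, one of which runs for about six months.

A \emph{module} of $T$ is a set $M$ such that every vertex outside $M$ either dominates all of $M$ or is dominated by all of $M$. The tournament is \emph{prime} if it has no module with $2\le |M|<|T|$. Neumann-Lara's example is not prime. We prove the following.

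\begin{theorem}\label{thm:main}
We have $n_5\in\{18,19\}$. The least order of a non-prime $5$-chromatic tournament is exactly $19$.
\end{theorem}

\emph{This falls short of a new proof that $n_5=19$.} For prime tournaments on $18$ vertices, we have no substitute for the two searches of~\cite{BBKP}. Moreover, although no result of~\cite{BBKP} is used below, we do rely on one earlier computer-assisted result, Theorem~\ref{thm:43}.

Section~\ref{sec:tools} collects the known results that we need. In Section~\ref{sec:12}, we recover the description of the $4$-chromatic tournaments on $12$ vertices given in~\cite{BBKP} by counting orbits. In Section~\ref{sec:17}, a second count replaces the case analysis for order $17$. Section~\ref{sec:19} recalls the upper bound. Section~\ref{sec:18} deals with order $18$: we shorten the reduction on which both searches of~\cite{BBKP} rest, and we settle the non-prime case. Theorem~\ref{thm:main} is the conjunction of Theorems~\ref{thm:17}, \ref{thm:19} and~\ref{thm:18}.

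\paragraph{Related work.}
Theorem~\ref{thm:43} comes from the study of tilings of oriented graphs by DeBiasio, Lo, Molla and Treglown~\cite{DLMT}. It carries the computational difficulty of the $12$-vertex statement, so Section~\ref{sec:12} is not the computer-free proof asked for in~\cite{BBKP}. The idea of deleting five transitive vertices to expose a Paley tournament is taken from~\cite{BBKP}, as are the symmetry and rigidity properties in Proposition~\ref{prop:pal}. Our contributions are the identification of the list of~\cite{DLMT}, the counting argument of Section~\ref{sec:17}, and the proofs in Section~\ref{sec:18}.

\section{Tools}\label{sec:tools}

We identify a set of vertices with the subtournament it induces, and write $TT_k$ for the transitive tournament of order $k$. For $p\in\{7,11\}$, the Paley tournament $\Pal_p$ has vertex set $\mathbb Z_p$, with $i\to j$ when $j-i$ is a nonzero square. We quote four results.

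\begin{lemma}[\cite{Ste}]\label{lem:stearns}
A tournament with at least $2^{k-1}$ vertices has a copy of $TT_k$.
\end{lemma}

\begin{theorem}[\cite{NL94}]\label{thm:NL}
We have $n_2=3$, $n_3=7$ and $n_4=11$. Moreover, $\chi(\Pal_{11})=4$.
\end{theorem}

\begin{theorem}[\cite{RP}]\label{thm:RP}
Up to isomorphism, only one tournament on $13$ vertices has no $TT_5$. All its vertices have out-degree $6$.
\end{theorem}

\begin{theorem}[{\cite[Appendix]{DLMT}}]\label{thm:43}
Up to isomorphism, exactly $43$ tournaments on $12$ vertices cannot be partitioned into three copies of $TT_4$.
\end{theorem}

Let $Q$ be a copy of $TT_4$, with vertices $q_1,\dots,q_4$ such that $q_i\to q_j$ for $i<j$. The \emph{word} $w_Q(b)$ of a vertex $b\notin Q$ is the binary word of length $4$ whose $i$-th letter is $1$ when $b\to q_i$. We say that a vertex $x$ \emph{blocks} an arc if they form a directed triangle. Note that $Q+x$ is transitive if and only if $w_Q(x)$ is nondecreasing, that is, if and only if $x$ blocks none of the arcs $q_iq_{i+1}$. The same holds for transitive sets of any size.

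Let $\Gamma$ be the group of the $55$ maps $t\mapsto st+c$ of $\mathbb Z_{11}$ with $s\in\{1,3,4,5,9\}$.

\begin{proposition}\label{prop:pal}
The tournament $P=\Pal_{11}$ has the following properties.
\begin{enumerate}
\item[(i)] Any two vertices have exactly two common out-neighbors and exactly two common in-neighbors. In particular, $P$ has no $TT_5$.
\item[(ii)] For each copy $Q$ of $TT_4$, the only automorphism of $P-Q$ is the identity, and only one pair of vertices of $P-Q$ have the same word $w_Q$.
\item[(iii)] The automorphism group of $P$ is $\Gamma$. It acts sharply transitively on the arcs and on the copies of $TT_4$.
\end{enumerate}
\end{proposition}

\begin{proof}
The elements of $\Gamma$ are automorphisms, and $t\mapsto (j-i)t+i$ is the only one sending the arc $01$ to the arc $ij$. The common out-neighbors of $0,1$ are $4,5$, and their common in-neighbors are $7,8$. This proves (i). It also shows that $Q=(0,1,4,5)$ is the only $TT_4$ starting with $0,1$, so $\Gamma$ is sharply transitive on the copies of $TT_4$. It is thus enough to check (ii) for this $Q$.
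\[
\begin{array}{c|ccccccc}
b&2&3&6&7&8&9&10\\ \hline
N^+(b)\setminus Q&3,6,7&6,7,8&7,9,10&8,10&2,6,9&2,3,7,10&2,3,8\\
w_Q(b)&1001&0110&1010&1101&1100&0100&1010
\end{array}
\]
Only $6$ and $10$ share a word. An automorphism of $P-Q$ fixes $7$ and $9$ because of their out-degrees. It cannot swap two vertices, as this would reverse an arc. Hence it fixes the out-neighbors $8,10$ of $7$, then the remaining out-neighbors $2,6$ of $8$, and finally $3$. This proves (ii). An automorphism of $P$ fixing $0$ and $1$ fixes $Q$ pointwise, so it is the identity by (ii). This completes (iii).
\end{proof}

\section{Tournaments on $12$ vertices}\label{sec:12}

We first identify the $43$ exceptions of Theorem~\ref{thm:43}. The following statement implies~\cite[Theorem~3.1]{BBKP}.

\begin{theorem}\label{thm:12}
A tournament on $12$ vertices with no copy of $\Pal_{11}$ can be partitioned into three copies of $TT_4$.
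\end{theorem}

\begin{proof}
Since $\chi(\Pal_{11})=4$, every tournament on $12$ vertices containing $\Pal_{11}$ is one of the $43$ exceptions. It suffices to find $43$ pairwise non-isomorphic such tournaments.

For $X\subseteq\mathbb Z_{11}$, let $T_X$ be obtained from $\Pal_{11}$ by adding a vertex $x$ with out-neighborhood $X$. Besides the identity, $\Gamma$ has $10$ elements that are $11$-cycles, and $44$ elements with one fixed point and two $5$-cycles. By Burnside's lemma, the number of orbits of sets $X$ is
\[
\frac{2^{11}+10\cdot 2+44\cdot 2^3}{55}=44 .
\]
Suppose that $T_X$ has a second copy $T_X-v$ of $\Pal_{11}$. Each vertex other than $x$ and $v$ has out-degree $5$ in both copies, so it dominates $x$ if and only if it dominates $v$. Hence $X$ is $N^+(v)$ or $N^+(v)+v$, where the neighborhood is taken in $\Pal_{11}$. These sets form two orbits, and they do give a second copy.

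For $X,Y$ in the other $42$ orbits, an isomorphism from $T_X$ to $T_Y$ preserves the unique copy of $\Pal_{11}$. It therefore restricts to an element of $\Gamma$ mapping $X$ to $Y$. We obtain $42$ non-isomorphic tournaments with a single copy of $\Pal_{11}$, and a further one with more than one copy.
\end{proof}

\section{A short disproof of Neumann-Lara's conjecture}\label{sec:17}

\begin{theorem}\label{thm:17}
Every tournament on $17$ vertices can be partitioned into one copy of $TT_5$ and three copies of $TT_4$. In particular, $n_5\ge 18$.
\end{theorem}

The main step is the following lemma, which shows how to destroy a copy of $\Pal_{11}$ without leaving another one.

\begin{lemma}\label{lem:key}
In a tournament, let $P$ be a copy of $\Pal_{11}$, let $A$ be a copy of $TT_5$ disjoint from $P$, and let $x\notin P$ be a vertex (possibly in $A$). Then $P$ has a copy $Q$ of $TT_4$ such that $Q+x$ is transitive and $(P-Q)\cup A$ contains no $\Pal_{11}$.
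\end{lemma}

We first derive Theorem~\ref{thm:17}. Let $T$ have $17$ vertices, and let $A$ be a copy of $TT_5$ given by Lemma~\ref{lem:stearns}. If $T-A$ contains no $\Pal_{11}$, we apply Theorem~\ref{thm:12} to it. Otherwise, $T-A$ consists of a copy $P$ of $\Pal_{11}$ and a vertex $x$. We then take the set $Q+x$ of Lemma~\ref{lem:key} as our $TT_5$, and apply Theorem~\ref{thm:12} to its complement $(P-Q)\cup A$.

The lemma itself rests on two claims.

\begin{claim}\label{cl:ten}
At least ten copies $Q$ of $TT_4$ in $P$ are such that $Q+x$ is transitive.
\end{claim}

\begin{claim}\label{cl:one}
If $D$ is a copy of $TT_4$ disjoint from $P$, then at most one copy $Q$ of $TT_4$ in $P$ satisfies $(P-Q)\cup D\cong\Pal_{11}$.
\end{claim}

A copy of $\Pal_{11}$ in the $12$-vertex tournament $(P-Q)\cup A$ cannot contain all of $A$, so it equals $(P-Q)\cup(A-a)$ for some $a\in A$. By Claim~\ref{cl:one}, this happens for at most five sets $Q$. Since Claim~\ref{cl:ten} offers ten, Lemma~\ref{lem:key} follows.

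\begin{proof}[Proof of Claim~\ref{cl:ten}]
Let $X$ be the set of out-neighbors of $x$ in $P$. The arcs blocked by $x$ are those from $X$ to $P-X$. As $P$ is regular, equally many arcs enter and leave $X$. So $x$ blocks $|X|(11-|X|)/2\le 15$ arcs. For each $i\in\{1,2,3\}$, Proposition~\ref{prop:pal}(iii) shows that $Q\mapsto q_iq_{i+1}$ is a bijection from the $55$ copies of $TT_4$ to the arcs. Hence $Q+x$ is transitive for at least $55-3\cdot 15=10$ copies.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:one}]
Let $Q$ be such a copy. By Proposition~\ref{prop:pal}(iii), some isomorphism from $(P-Q)\cup D$ to $P$ sends $D$ to $Q$. By (ii), it is the identity on $P-Q$. Thus $w_D(b)=w_Q(b)$ for all $b\in P-Q$.

Let $Q'$ also be such a copy, and take $\varphi\in\Gamma$ with $\varphi(Q)=Q'$. At least three vertices $b$ of $P$ lie outside $Q\cup Q'$, and each of them satisfies
\[
w_{Q'}(\varphi(b))=w_Q(b)=w_D(b)=w_{Q'}(b).
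\]
So either $\varphi(b)=b$, or $\{b,\varphi(b)\}$ is the unique pair sharing a word $w_{Q'}$. The latter holds for at most one $b$, since $\varphi$ cannot swap two vertices. Hence $\varphi$ fixes two vertices, so it is the identity and $Q'=Q$.
\end{proof}

\section{Neumann-Lara's tournament on $19$ vertices}\label{sec:19}

Nothing in this section is new. The construction is from~\cite{NL00}, and the argument is the one given in~\cite{BBKP}.

\begin{theorem}\label{thm:19}
Some non-prime tournament on $19$ vertices has chromatic number $5$.
\end{theorem}

\begin{proof}
Replace six vertices of $\Pal_7$ by modules inducing directed triangles, and keep the seventh as a one-vertex module. Each out-neighborhood of $\Pal_7$ is a directed triangle, so $\Pal_7$ has no $TT_4$, and a color class meets at most three of the seven modules. Each of the six triangles meets at least two classes. A $k$-coloring therefore requires $3k\ge 6\cdot2+1$, that is, $k\ge5$. Five colors suffice, by applying Theorem~\ref{thm:17} to all but two vertices.
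\end{proof}

\section{Tournaments on $18$ vertices}\label{sec:18}

Our result on the remaining order is the following.

\begin{theorem}\label{thm:18}
Every non-prime tournament on $18$ vertices is $4$-colorable.
\end{theorem}

We prove it in Subsection~\ref{sub:prime}. Before that, we give a short proof of~\cite[Lemma~6.2]{BBKP}, which is the starting point of both searches of that paper on $18$ vertices. The two subsections are independent.

\subsection{Finding two disjoint $TT_5$}

The original proof classifies the copies of $TT_4$ in the tournament of Theorem~\ref{thm:RP} and studies the automorphisms of their complements. We only use that this tournament is regular.

\begin{lemma}\label{lem:two}
Any tournament $T$ on $18$ vertices has two disjoint copies of $TT_5$.
\end{lemma}

\begin{proof}
Suppose not. By Theorem~\ref{thm:RP}, the complement of every $TT_5$ is regular. Two vertices \emph{agree} on a third one if both dominate it or both are dominated by it. A set lies \emph{beside} a pair $\{u,v\}$ if it consists of common out-neighbors, or of common in-neighbors, of $u$ and $v$. Any transitive triple in such a set forms a $TT_5$ with $u$ and $v$.

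We claim that a $4$-set $K$ beside a pair $\{u,v\}$ contains two vertices that agree on every vertex outside $K$. Indeed, four vertices span at most two directed triangles, so $K-p$ and $K-q$ are transitive for two distinct $p,q\in K$. Let $R=T-K-\{u,v\}$. Both $R+p$ and $R+q$ are complements of a $TT_5$, hence regular. Comparing the out-degrees of a vertex of $R$ in these two tournaments shows that $p$ and $q$ agree on it. They also agree on $u$ and $v$, which proves the claim.

Some vertex $u$ has at least nine out-neighbors, and one of these dominates four others. By the claim, some vertices $p,q$ agree on $14$ vertices, so a $7$-set $L$ lies beside $\{p,q\}$. Apply the claim to a $4$-set $K'\subset L$ to get $p',q'\in K'$. A transitive triple of $L-\{p',q'\}$ forms with $p,q$ a copy $A$ of $TT_5$. At least nine vertices lie outside $A\cup K'$, so five of them form a set beside $\{p',q'\}$. A transitive triple of this set forms with $p',q'$ a $TT_5$ disjoint from $A$, a contradiction.
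\end{proof}

\subsection{A counterexample must be prime}\label{sub:prime}

Suppose that $T$ has $18$ vertices, is not $4$-colorable, and has a module $M$ with $2\le|M|\le17$. Let $c=\chi(M)$, so that $c\le4$ by Theorem~\ref{thm:17}, and fix $m\in M$. Let $X^+$ and $X^-$ be the sets of out-neighbors and in-neighbors of $m$ outside $M$. Reversing all arcs if needed, we assume that $|X^+|\ge|X^-|$.

Call a set $Y\subseteq T-M$ \emph{good} if $Y+m$ is transitive. Transitive subsets of $X^+$ or of $X^-$ are good. No directed triangle has exactly two vertices in $M$, so a set meeting $M$ is transitive if and only if its part in $M$ is transitive and the rest is good. Our assumption on $T$ is therefore equivalent to the following.
\begin{equation}\label{eq:good}
\text{No $4$-coloring of $T-M$ has at least $c$ good classes.}
\end{equation}
This condition is unchanged if $M$ is replaced by a $c$-chromatic tournament of order $n_c$. By Theorem~\ref{thm:17}, the replacement cannot decrease the order of $T$, so $|M|=n_c$. Theorem~\ref{thm:NL} leaves three cases. We use Lemma~\ref{lem:stearns} freely.

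\paragraph{The case $c=4$, $|M|=11$.}
Split each of $X^+$ and $X^-$ into pairs and at most one single vertex. As $|X^+|+|X^-|=7$, this gives four good classes, contradicting~\eqref{eq:good}.

\paragraph{The case $c=3$, $|M|=7$.}
Here $|X^+|+|X^-|=11$. To contradict~\eqref{eq:good}, it is enough to cover nine vertices by three good sets, since the last two vertices form a fourth class. If $|X^+|\ge8$, remove a good $TT_4$. Four of the remaining seven vertices lie on the same side of $m$, so we can remove a good triple. Among the last four vertices there is a good pair. If $|X^+|\in\{6,7\}$, color six vertices of $X^+$ with two colors (recall that $n_3=7$) and take a transitive triple in $X^-$.

\paragraph{The case $c=2$, $|M|=3$.}
Let $T'=(T-M)+m$, which has $16$ vertices. If $Q$ is a good $TT_4$, then $Q\cup(M-m)$ is transitive, so its complement $T'-Q$ is not $3$-colorable. By Theorem~\ref{thm:12}, $T'-Q$ contains a copy $P_Q$ of $\Pal_{11}$.

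This copy contains $m$. Otherwise, Lemma~\ref{lem:key} with $P=P_Q$, $A=Q+m$ and $x=m$ would give a good copy $Q'$ of $TT_4$ such that $T'-Q'$ contains no $\Pal_{11}$. Since $m$ has in- and out-degree $5$ in $P_Q$, we get the following.
\begin{equation}\label{eq:five}
\text{Every good $TT_4$ misses at least five vertices of each of $X^+$ and $X^-$.}
\end{equation}
As $|X^+|\ge8$, there is a copy $Q_0$ of $TT_4$ in $X^+$. Let $P=P_{Q_0}$, labeled so that $m=0$. By~\eqref{eq:five}, the pair $(|X^+|,|X^-|)$ is $(9,6)$ or $(10,5)$.
\begin{itemize}
\item Suppose that $|X^-|=6$. Then $X^-$ consists of the directed cycle $2,6,7,10,8$ of $P$ and one more vertex $z$. Any three consecutive vertices of this cycle are in transitive order. The vertex $z$ cannot block two consecutive arcs of the cycle, so it blocks at most two of its arcs. Each of these lies in two of the five consecutive triples. Hence some triple forms with $z$ a $TT_4$ inside $X^-$, contradicting~\eqref{eq:five}.

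\item Suppose that $|X^-|=5$, so that $X^-\subset P$. Take $y\in P\cap X^+$, and let $s,s'\in X^-$ be the common in-neighbors of $m$ and $y$ in $P$. By Proposition~\ref{prop:pal}(i), the only common out-neighbors of $s,s'$ in $P$ are $m$ and $y$. Inside $X^+$, the vertex $y$ has at least four in-neighbors or at least four out-neighbors, so it lies in a copy $Q\subset X^+$ of $TT_4$. The copy $P_Q$ contains $X^-+m$ but not $y$. In $P_Q$, the vertices $s,s'$ have a common out-neighbor $y'\ne m$. It lies outside $P$, hence in $X^+$. Now $\{s,s',y,y'\}$ is a good $TT_4$ meeting $X^-$, which contradicts~\eqref{eq:five}.
\end{itemize}
This proves Theorem~\ref{thm:18}, and with it Theorem~\ref{thm:main}.

\end{document}
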